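# A short proof of global regularity for the self-consistent chemotaxis–fluid system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Peng and Xiang proved that the self-consistent chemotaxis–Navier–Stokes system in $\mathbb R^2$, and its Stokes version in $\mathbb R^3$, have global classical solutions when the initial signal is small in $L^\infty$. We give a short proof in two steps. One weighted $L^2$ inequality shows that the force exerted by the cells is square integrable in space-time. The energy inequality for the heat equation then shows that such a force cannot cause blow-up. No $n\log n$ entropy, moment bound or Serrin estimate for the signal is needed. We also recover their extensibility criteria and decay rates.

## 1. Results and background

On $\mathbb R^d$, $d\in\{2,3\}$, the self-consistent chemotaxis–fluid system can be written as

$$
\begin{aligned}
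\partial_t n+u\cdot\nabla n&=\Delta n-\nabla\cdot F,\\
\partial_t c+u\cdot\nabla c&=\Delta c-nf(c),\\
\partial_t u+\kappa\,u\cdot\nabla u+\nabla P&=\Delta u+F,\qquad \nabla\cdot u=0,
\end{aligned}
\tag{1.1}
$$

where $\kappa\in\mathbb R$ and

$$F=n\big(\chi(c)\nabla c-\nabla\phi\big).$$

The same field $F$ is the drift flux of the cells and the force on the fluid.

Put $U=(n,c,u)$ and $X^k=H^{k-1}\times H^k\times H^k_{\rm div}$, where the last factor consists of divergence-free fields. Throughout, $m\ge3$ is an integer and

- $\chi,f\in C^m([0,\infty))$, $f\ge0$, $f(0)=0$, and $\nabla\phi\in W^{m-1,\infty}$;
- $U_0=(n_0,c_0,u_0)\in X^m$ and $n_0,c_0\ge0$.

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, and set

$$K=\max\{|\chi(s)|:0\le s\le\|c_0\|_\infty\}.$$

The main theorem is the following.

**Theorem 1 (global existence).** *Let $d=2$, or let $d=3$ and $\kappa=0$. If*

$$K\|c_0\|_\infty<\pi/\sqrt2, \tag{1.2}$$

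*then (1.1) has a unique global solution with*

$$U\in C([0,T];X^m)\cap L^2(0,T;X^{m+1})\quad\text{for all }T<\infty.$$

Condition (1.2) holds whenever $\|c_0\|_\infty$ is small enough. Theorem 1 therefore contains Theorems 1.3 and 1.4 of Carrillo, Peng and Xiang [1].

Let $T^*$ be the maximal existence time. We say that a field is *in a Serrin class* on $(0,T)$ if it lies in $L^s(0,T;L^r)$ for some $d<r\le\infty$ with $d/r+2/s\le1$. The next result needs no smallness.

**Theorem 2 (continuation).** *Suppose $T^*<\infty$. If $d=3$ and $\kappa\ne0$, suppose also that $u$ is in a Serrin class on $(0,T^*)$. Then:*

*(a) $F\notin L^2((0,T^*)\times\mathbb R^d)$;*

*(b) $\nabla c$ is in no Serrin class on $(0,T^*)$.*

Part (b) is Theorems 1.1 and 1.2 of [1]. Here it is a short corollary of (a), and it is not used for Theorem 1.

### Previous results

To our knowledge, the proof in [1] is the only previous one for this Cauchy problem. Starting from a local solution, it has five stages:

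1. weighted $L^p$ estimates for $n$, used with $p=2$ and $p=4$;
2. a coupled entropy inequality for $\int n\log n+\|\nabla c\|_2^2+\|u\|_2^2$, which uses the smallness of $c_0$ a second time;
3. a first-moment bound, to control the negative part of the entropy;
4. further estimates that place $\nabla c$ in a Serrin class;
5. the Serrin criteria, each proved by three rounds of energy estimates.

Li, Yu and Huang [2] proved an analogue in bounded domains for $\chi=1$ and $f(c)=c$. For the system without the terms $\nabla\cdot(n\nabla\phi)$ in the cell equation and $\chi(c)n\nabla c$ in the fluid equation, the small-signal theorem is due to Chae, Kang and Lee [3]. For that system, with $\chi=1$, $f(c)=c$ and Stokes flow in $\mathbb R^3$, Shi, Wang and Yang [4] recently removed the smallness by a blow-up analysis and $\varepsilon$-regularity. Their theorem does not cover (1.1).

Weighted integrals $\int n^pg(c)$ were used for signal consumption by Tao [5], whose smallness condition was improved in [6]. Trigonometric weights appear in [7], and the weight $(\cos c)^{1-p}$ appears in [4]. We claim no novelty for the weight. We organize the computation as in the general relative entropy method [8].

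### What is new

The key observation is that, for $p=2$, the *dissipation* in the weighted estimate controls $\iint n^2|\nabla c|^2$, and hence $\iint|F|^2$. This term is discarded in [1]. Keeping it decouples the system, so that $u$, $c$ and $n$ can be estimated one after another by linear inequalities.

Stage 1 is then needed only for $p=2$, and stages 2–4 disappear. Stage 5 is replaced by four applications of one heat estimate, in both dimensions at once. Sections 2–4 contain the whole proof, including local existence, and use only textbook facts about Sobolev spaces and the heat equation.

The proof also gives more. It does not need the hypotheses $n_0(1+|x|+|\log n_0|)\in L^1$ and $c_0\in L^1$ of [1]. The parameter choices in [1] force $K\|c_0\|_\infty\le1/144$, whereas (1.2) allows about $2.22$.

Section 5, which is not needed for Theorems 1 and 2, proves the decay rates of [1] and repairs a gap in their two-dimensional proof. We do not treat the weak solutions in the appendix of [1].

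## 2. Standard tools and the local solution

We use the norm $\|z\|_{H^k}=\|(1-\Delta)^{k/2}z\|_2$ and abbreviate $L^2(0,T;H^k)$ to $L^2H^k$, and so on. Since $d\le3$, we have $H^2\subset L^\infty$ and $H^1\subset L^4$. Hence

$$\|yz\|_{H^1}\le C\|y\|_{H^2}\|z\|_{H^1}. \tag{2.1}$$

We use the Moser and Gagliardo–Nirenberg inequalities [9, 10]. For an integer $k\ge1$, for $G\in C^k(\mathbb R)$ with $G(0)=0$, and for $d<r\le\infty$, they state that

$$
\begin{aligned}
\|yz\|_{H^k}&\le C\big(\|y\|_\infty\|z\|_{H^k}+\|z\|_\infty\|y\|_{H^k}\big),\\
\|G(z)\|_{H^k}&\le C(G,\|z\|_\infty)\,\|z\|_{H^k},
\end{aligned}
\tag{2.2}
$$

$$\|z\|_{2r/(r-2)}\le C\|z\|_2^{1-d/r}\|\nabla z\|_2^{d/r}. \tag{2.3}$$

Let $b$ be in a Serrin class on a finite interval $(0,T)$. Hölder's inequality, (2.3) and Young's inequality give, for every $\varepsilon>0$,

$$\|b(t)z\|_2\le\varepsilon\|\nabla z\|_2+a(t)\|z\|_2,\qquad a=C_\varepsilon\|b\|_r^{1/(1-d/r)}\in L^2(0,T). \tag{2.4}$$

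For $z(0)\in H^k$ and $g\in L^2H^{k-1}$, the heat equation $(\partial_t-\Delta)z=g$ has a unique solution, which lies in $C([0,T];H^k)\cap L^2H^{k+1}$. Pairing the equation with $(1-\Delta)^kz$ gives

$$\frac d{dt}\|z\|_{H^k}^2+\|z\|_{H^{k+1}}^2\le2\|z\|_{H^k}^2+\|g\|_{H^{k-1}}^2. \tag{2.5}$$

Summing over components gives the same inequality in the spaces $X^k$.

**Lemma 3.** *There are $T^*\in(0,\infty]$ and a solution of (1.1) with*

$$U\in C([0,T];X^m)\cap C^1([0,T];X^{m-2})\cap L^2(0,T;X^{m+1})\quad\text{for all }T<T^*.$$

*It is unique in $L^\infty(0,T;X^m)$. If $T^*<\infty$, then $\|U(t)\|_{X^m}$ is unbounded on $[0,T^*)$. Moreover, $n\ge0$ and $0\le c\le\|c_0\|_\infty$.*

*Proof.* Extend $\chi$ and $f$ to functions in $C^m(\mathbb R)$. Eliminating the pressure by the Leray projection $\mathbb P$, which is bounded on every $H^k$, we write (1.1) as

$$(\partial_t-\Delta)U=N(U):=\big(-\nabla\cdot(nu+F),\ -u\cdot\nabla c-nf(c),\ \mathbb P(F-\kappa\,u\cdot\nabla u)\big).$$

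The space $H^{m-1}$ is an algebra, and multiplication by $\nabla\phi$ is bounded on it. For $G=\chi$ or $f$, the map $c\mapsto G(c)-G(0)$ is Lipschitz on its bounded subsets. To see this, apply (2.2) to $G'-G'(0)$ in the formula

$$G(c)-G(\tilde c)=(c-\tilde c)\int_0^1G'(\tilde c+s(c-\tilde c))\,ds.$$

Hence $N:X^m\to X^{m-1}$ is Lipschitz on bounded sets.

Send $V$ to the solution of $(\partial_t-\Delta)U=N(V)$ with $U(0)=U_0$. By (2.5), this map is a contraction of the ball of radius $2\|U_0\|_{X^m}+1$ in $C([0,\tau];X^m)$, for some $\tau>0$ depending only on a bound for $\|U_0\|_{X^m}$. This gives existence and the blow-up alternative. Uniqueness follows from (2.5) and Gronwall's lemma, and the $C^1$ regularity follows from the equation.

On $[0,T]$ the functions $n,c,\nabla c$ are bounded, so $|F|\le C|n|$ and $|nf(c)|\le C|c|$. Test the first two equations with $\min(n,0)$ and $\min(c,0)$ respectively. The squared $L^2$ norm $y$ of each test function satisfies $y'\le Cy$ and $y(0)=0$. Thus $n,c\ge0$. Now $nf(c)\ge0$, and testing with $(c-\|c_0\|_\infty)_+$ gives the upper bound. ∎

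In particular, $n,c\in C([0,T];H^2)\cap C^1([0,T];L^2)$, which justifies the chain rules and integrations by parts below.

*Remark.* These are the solutions called classical in [1]. They are also classical pointwise for $t>0$. Indeed, by Duhamel's formula $U$ is locally Hölder continuous in $t>0$ with values in $X^{m+3/4}$. So $N(U)$ is locally Hölder continuous in $(x,t)$, and interior regularity for the heat equation applies.

## 3. The force is square integrable

**Lemma 4.** *If (1.2) holds, then $F\in L^2((0,T)\times\mathbb R^d)$ for every finite $T\le T^*$.*

*Proof.* By (1.2) we can choose $\lambda>K/\sqrt2$ with $\lambda\|c_0\|_\infty<\pi/2$. Put

$$h=\cos(\lambda c),\qquad w=n/h,\qquad D=\partial_t+u\cdot\nabla.$$

Then $0<\cos(\lambda\|c_0\|_\infty)\le h\le1$, and

$$Dh-\Delta h=\lambda^2h|\nabla c|^2+\lambda\sin(\lambda c)\,nf(c)\ge\lambda^2h|\nabla c|^2. \tag{3.1}$$

Integrate the identity $D(n^2/h)=2w\,Dn-w^2Dh$. Using $\nabla\cdot u=0$, (3.1) and $\nabla n-w\nabla h=h\nabla w$, we get

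$$
\begin{aligned}
\frac d{dt}\int\frac{n^2}h+\lambda^2\int\frac{n^2|\nabla c|^2}h
&\le\int\Big(2w(\Delta n-\nabla\cdot F)-w^2\Delta h\Big)\\
&=2\int\nabla w\cdot(F-h\nabla w)\ \le\ \frac12\int\frac{|F|^2}h.
\end{aligned}
$$

Fix $\mu$ with $K^2/2<\mu<\lambda^2$. Since $\nabla\phi$ is bounded,

$$\tfrac12|F|^2\le\mu\,n^2|\nabla c|^2+Cn^2. \tag{3.2}$$

Therefore

$$\frac d{dt}\int\frac{n^2}h+(\lambda^2-\mu)\int\frac{n^2|\nabla c|^2}h\le C\int\frac{n^2}h.$$

Gronwall's lemma gives $n\in L^\infty L^2$ and $n\nabla c\in L^2L^2$ on $(0,T)$. By (3.2), $F\in L^2L^2$. ∎

## 4. A square-integrable force prevents blow-up

**Proof of Theorem 2(a).** All time norms are taken over the finite interval $(0,T^*)$, and $a$ denotes various functions in $L^2(0,T^*)$. Suppose that $F\in L^2L^2$.

Testing the first and third equations with $n$ and $u$ gives

$$\frac d{dt}\|n\|_2^2+\|\nabla n\|_2^2\le\|F\|_2^2,\qquad
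\frac d{dt}\|u\|_2^2+2\|\nabla u\|_2^2\le\|F\|_2^2+\|u\|_2^2. \tag{4.1}$$

So $n,u\in L^\infty L^2\cap L^2H^1$. If $d=2$, then (2.3) gives $u\in L^4L^4$, which is a Serrin class. Thus in every case either $\kappa=0$ or $u$ is in a Serrin class.

By (2.5) and Gronwall's lemma, we have the rule

$$\|(\partial_t-\Delta)z\|_{H^{k-1}}\le\tfrac12\|z\|_{H^{k+1}}+a(t)\big(1+\|z\|_{H^k}\big)
\quad\Longrightarrow\quad z\in L^\infty H^k\cap L^2H^{k+1}.$$

We apply it four times. Write $\chi(c)\nabla c=\nabla\Lambda(c)$, where $\Lambda(s)=\int_0^s\chi$. Since $0\le c\le\|c_0\|_\infty$, (2.2) gives

$$\|\Lambda(c)\|_{H^k}+\|f(c)\|_{H^k}\le C\|c\|_{H^k}\qquad(1\le k\le m),$$

with $C$ independent of time.

*Velocity ($k=1$).* By (2.4) if $\kappa\neq0$, and trivially otherwise,

$$\|(\partial_t-\Delta)u\|_2\le\|F\|_2+\tfrac12\|u\|_{H^2}+a(t)\|u\|_{H^1}.$$

Hence $u\in L^2H^2$.

*Signal ($k=2$).* By (2.1),

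$$\|(\partial_t-\Delta)c\|_{H^1}\le C\big(\|u\|_{H^2}+\|n\|_{H^1}\big)\|c\|_{H^2}.$$

Hence $c\in L^2H^3$.

*Density ($k=1$).* By (2.1) again,

$$\|(\partial_t-\Delta)n\|_2\le C\|n(u+\nabla\Lambda(c)-\nabla\phi)\|_{H^1}\le C\big(1+\|u\|_{H^2}+\|c\|_{H^3}\big)\|n\|_{H^1}.$$

Hence $n\in L^2H^2$.

*Top order.* We now know that $n,\nabla c,u\in L^2L^\infty$. Apply (2.2) in $H^{m-1}$ to the products $nu$, $n\nabla\Lambda(c)$, $u\cdot\nabla c$ and $nf(c)$. Apply it in $H^m$ to $u\otimes u$, whose divergence is $u\cdot\nabla u$. Together with $\|n\nabla\phi\|_{H^{m-1}}\le C\|n\|_{H^{m-1}}$, this gives

$$\|N(U)\|_{X^{m-1}}\le C\big(1+\|n\|_\infty+\|\nabla c\|_\infty+\|u\|_\infty\big)\|U\|_{X^m}.$$

The rule, in the spaces $X^k$, yields $U\in L^\infty X^m$. This contradicts Lemma 3. ∎

**Proof of Theorem 1.** If $T^*<\infty$, then Lemma 4 contradicts Theorem 2(a). So $T^*=\infty$, and Lemma 3 gives the regularity and uniqueness. ∎

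**Proof of Theorem 2(b).** If $\nabla c$ is in a Serrin class, then (2.4) gives

$$\|F\|_2^2\le\tfrac12\|\nabla n\|_2^2+a(t)^2\|n\|_2^2.$$

The first inequality in (4.1) and Gronwall's lemma give $n\in L^\infty L^2\cap L^2H^1$. Hence $F\in L^2L^2$, contradicting (a). ∎

## 5. Complement: the decay rates

As in [1], put $\mathcal M=\sup\omega^2|\nabla\phi|^2$, where

$$\omega=|x|\quad(d=3),\qquad \omega=(1+|x|)\big(1+\log(1+|x|)\big)\quad(d=2).$$

**Theorem 5.** *Assume also that $n_0,c_0\in L^1$, and let $0\le t<T^*$.*

*(a) For $1\le r\le p\le\infty$, with $C$ depending only on $d$,*

$$\|c(t)\|_p\le C\|c_0\|_{L^r\cap L^p}(1+t)^{-\frac d2(\frac1r-\frac1p)}.$$

*(b) Let $1\le p<\infty$ and $K\|c_0\|_\infty\le\sigma<\pi/\sqrt{\max(p,2)}$. There are $\varepsilon,C>0$, depending only on $d,p,\sigma$, such that $\mathcal M\le\varepsilon$ implies*

$$\|n(t)\|_p\le C\|n_0\|_{L^1\cap L^p}(1+t)^{-\frac d2(1-\frac1p)}.$$

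This gives the three estimates of [1, Theorem 1.5], and improves the rate for $\|c\|_\infty$ from $t^{-d/4}$ to $t^{-d/2}$. The smallness thresholds in (b) depend on $p$. The same is true in the proof in [1], although the statement there does not display it.

For $d=2$, the argument in [1, §5] uses the Hardy inequality $\int z^2/\omega^2\le C\|\nabla z\|_2^2$, which is false in the plane. The function $z=\min\{1,(2-\log|x|/\log R)_+\}$ equals $1$ for $|x|\le R$, yet $\|\nabla z\|_2^2=2\pi/\log R\to0$. Our proof needs this inequality only at one extremal density level, where it does hold.

**Proof of (a).** This is the classical argument of Nash [11], with Moser's iteration. Testing with $c^{r-1}$ shows that $\|c(t)\|_r$ is nonincreasing. For $1\le r<2$, test instead with $c(c^2+\delta)^{r/2-1}$ and let $\delta\downarrow0$.

For $1\le r<\infty$, the function $y=c^r$ satisfies $\frac d{dt}\|y\|_2^2\le-2\|\nabla y\|_2^2$, and $\|y\|_1$ is nonincreasing. Nash's inequality $\|y\|_2^{2+4/d}\le C\|y\|_1^{4/d}\|\nabla y\|_2^2$ then gives

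$$\|c(s+\tau)\|_{2r}\le(C\tau^{-d/4})^{1/r}\|c(s)\|_r.$$

Iterate with exponents $2^jr$ and time steps $2^{-j-1}t$, $j\ge0$. This gives $\|c(t)\|_\infty\le Ct^{-d/(2r)}\|c_0\|_r$. For $t\ge1$, interpolate with the $L^r$ bound. For $t\le1$, use $\|c(t)\|_p\le\|c_0\|_p$. ∎

**Proof of (b).** Let $\zeta=\exp(-\sqrt{1+|x|^2}/R)$ with $R\ge1$. On $[0,T]$, $T<T^*$, we have $|\frac d{dt}\int n\zeta|\le C_TR^{-1}\int n\zeta$. Letting $R\to\infty$ gives $\|n(t)\|_1=\|n_0\|_1=:A$. So we may assume $p>1$ and $A>0$. From now on, constants depend only on $d,p,\sigma$.

*Step 1: the weighted estimate at each level.* Fix $q>\max(p,2)$ and $\eta\in(0,1)$ with $\sigma\sqrt q<(1-\eta)\pi$. Define $h$ and $w$ as in Section 3, now with $\lambda=K\sqrt q/(2(1-\eta))$. Then $1/C\le h\le1$, and (3.1) holds.

Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(s)=qs^{q-2}(1+s^q)^{-2}$. Then

$$\Psi\asymp\min(s,s^q),\qquad \Theta:=s\Psi'-\Psi=\frac{s^q}{1+s^q},\qquad s\Theta'=s^2\Psi''=q\Theta(1-\Theta). \tag{5.1}$$

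For a level $\ell>0$, put

$$v=w/\ell,\qquad z=\sqrt{\Theta(v)}\in[0,1],\qquad J(\ell,t)=\ell\int h\Psi(v).$$

Since $1<p<q$, Fubini's theorem gives

$$\int_0^\infty\ell^{p-2}J\,d\ell=\Big(\int_0^\infty\frac{\Psi(s)}{s^{p+1}}\,ds\Big)\int hw^p\asymp\|n\|_p^p. \tag{5.2}$$

Let $b=\chi(c)\nabla c-\nabla\phi$. Integrating $D(h\Psi(v))=\ell^{-1}\Psi'(v)Dn-z^2Dh$ as in Section 3, we find

$$
\begin{aligned}
\ell^{-1}J_t+\lambda^2\int hz^2|\nabla c|^2
&\le\int h\Psi''(v)\,\nabla v\cdot(vb-\nabla v)\\
&\le-\eta\int h\Psi''(v)|\nabla v|^2+\frac q{4(1-\eta)}\int hz^2|b|^2.
\end{aligned}
$$

Now $|b|^2\le K^2|\nabla c|^2/(1-\eta)+|\nabla\phi|^2/\eta$, so the terms in $\nabla c$ cancel by the choice of $\lambda$. Also $|\nabla z|^2\le\frac q4\Psi''(v)|\nabla v|^2$ by (5.1). Hence, for some $\delta>0$,

$$\ell^{-1}J_t+\delta\|\nabla z\|_2^2\le C\mathcal M\int\frac{z^2}{\omega^2},
\qquad
\int\frac{z^2}{\omega^2}\le
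\begin{cases}4\|\nabla z\|_2^2,&d=3,\\ \min(2\pi,\|z\|_2^2),&d=2.\end{cases}
\tag{5.3}$$

The bound for $d=3$ is Hardy's inequality. The bound for $d=2$ uses $z\le1\le\omega$ and $\int\omega^{-2}\le2\pi$.

*Step 2: short times.* By (5.1), $\ell\|z\|_2^2\le CJ$. So for small $\mathcal M$, (5.3) gives $J_t\le CJ$. By (5.2), $\|n(t)\|_p\le C\|n_0\|_p$ for $t\le1$.

*Step 3: long times.* Fix $\rho$ with $p-1<\rho<q-1$, and let $0<T<T^*$. Consider

$$Q(\ell,t)=(\ell t^{d/2})^\rho J(\ell,t)\quad\text{on }(0,\infty)\times[0,T].$$

Since $J\le C\min(A,\ell^{1-q}\|n\|_q^q)$, the function $Q$ tends to zero as $\ell\to0$ or $\ell\to\infty$, uniformly in $t$. It therefore attains a positive maximum at a point with $t>0$. At that point,

$$\ell J_\ell=-\rho J,\qquad \ell^2J_{\ell\ell}\le\rho(\rho+1)J,\qquad tJ_t\ge-\tfrac d2\rho J.$$

By (5.1), $J_\ell=-\int hz^2$ and $\ell J_{\ell\ell}=q\int hz^2(1-z^2)$. The three conditions become

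$$\ell\int hz^2=\rho J,\qquad (q-1-\rho)\int hz^2\le q\int hz^4,\qquad \ell^{-1}J_t\ge-\frac d{2t}\int hz^2. \tag{5.4}$$

The first shows that $z\not\equiv0$. The second, together with (2.3) for $r=4$, gives

$$\|z\|_2^{d-2}\le C\|\nabla z\|_2^d. \tag{5.5}$$

For $d=2$ this says $\|\nabla z\|_2\ge1/C$. So at the maximum point, $\int z^2/\omega^2\le C\|\nabla z\|_2^2$ in both dimensions.

For small $\mathcal M$, (5.3) and (5.4) now give $\|\nabla z\|_2^2\le Ct^{-1}\|z\|_2^2$. Inserting this in (5.5) yields $t^{d/2}\le C\|z\|_2^2\le CJ/\ell$. Therefore

$$\max Q\le CJ^{1+\rho}\le CA^{1+\rho},$$

with $C$ independent of $T$. It follows that, for all $\ell>0$ and $0<t<T^*$,

$$J(\ell,t)\le CA\min\{1,(\ell_0/\ell)^\rho\},\qquad \ell_0=At^{-d/2}.$$

By (5.2), $\|n(t)\|_p^p\le CA\ell_0^{p-1}=CA^pt^{-d(p-1)/2}$. Together with Step 2, this proves (b). ∎
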